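\documentclass[a4paper]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{microtype}

\title{Homological projective duality for arbitrary linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\check{P}}
\newcommand{\cq}{\check{q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}^b}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
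\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\TA}{\widetilde{\mathcal{A}}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Xref}{\mathcal{X}^{\mathrm{ref}}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\lct}{lct}
\DeclarePairedDelimiter{\ang}{\langle}{\rangle}

\begin{document}
\begin{abstract}
Let $X,Y$ be a HP dual pair. Carocci and Tur\v{c}inovi\'c proved that the blowup of $X$ in a smooth linear section $X_L$ of the expected dimension is HP dual to the orthogonal section $Y_L$.

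We prove a version for every linear system $L$, in which both sides remain smooth and proper. The base locus may be singular, nonreduced or of any dimension. The blowup becomes a categorical blowup, and its dual is a weakly crepant categorical resolution of $Y_L$.

We also determine when the Lefschetz decomposition of $X$ pulls back to an ordinary resolution of the base locus, with a categorical resolution of $Y_L$ as its dual. The answer is a sharp bound on the log canonical threshold of the base ideal.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Kuznetsov's homological projective duality \cite{HPD} describes the derived categories of all linear sections of a variety at once. Its input is a smooth projective variety $X\to\PP(V)$, with hyperplane class $H$, and a Lefschetz decomposition
\begin{equation}\label{eq:lef}
\D(X)=\ang{\A_0,\A_1(H),\dots,\A_{i-1}((i-1)H)}.
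\end{equation}
Its output is a dual $Y\to\PP(V^*)$, in general only a category. Dual pairs are hard to find, so one would like to know how they behave under the operations of projective geometry. Here we study the passage to a sublinear system $L\subset V^*$ of dimension $l\geq2$, with base scheme $X_L$.

Carocci and Tur\v{c}inovi\'c \cite{CT} proved that $\Bl_{X_L}X\to\PP(L^*)$ is HP dual to $Y_L\to\PP(L)$ if $X_L$ is smooth of codimension $l$ and $i<l$. They also treated an $m$-fold smooth base locus of codimension $c$, assuming that $i\leq\lceil(c-1)/m\rceil$ and that the universal member $\HH_L\subset X\times\PP(L)$ has rational singularities. The dual is then a weakly crepant categorical resolution of $Y_L$. Jiang and Leung \cite{JL} extended the first result to all $i$, by removing some constant families of categories from the blowup. They allow $X_L$ to be singular, in which case both sides of their duality are singular, but they require it to have codimension $l$. They expect that derived fibre products, as in Perry's theory \cite{Perry}, remove this requirement; the two sides would again be singular.

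We make no assumption on $L$ or $i$, and obtain a duality between smooth and proper categories. Write $\YY_L\subset\D(\HH_L)$ for the category of $Y_L$ and $\xi$ for the hyperplane class of $\PP(L^*)$, and put $\A_k=0$ for $k\geq i$.

\begin{thm}\label{thm:main}
For every $L$ there are a smooth and proper $X\times\PP(L^*)$-linear category $\XX$, a fully faithful functor $\varpi^*\colon\D(X)\to\XX$, an $X$-linear semiorthogonal decomposition
\[
\XX=\ang{\varpi^*\D(X),\ZZ,\ZZ(\xi),\dots,\ZZ((l-2)\xi)},
\]
and a $\PP(L)$-linear weakly crepant categorical resolution $\tY_L$ of $\YY_L$, with the following properties.
\begin{enumerate}
\item Let $\Xref\subset\XX$ be the right orthogonal to all twists by multiples of $\xi$ of the categories $\varpi^*(\A_k((k-l+1)H))$, $k\geq l-1$. Thus $\Xref=\XX$ if $i<l$. Then the categories
\[
\TA_k\coloneqq\Xref\cap\ang{\varpi^*\A_k,\ZZ},\qquad 0\leq k\leq l-2,
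\]
form a Lefschetz decomposition of $\Xref$, whose HP dual is $\tY_L$.
\item Over the open subset of $X$ where $X_L$ is empty or smooth of codimension $l$, the categories $\XX$ and $\ZZ$ are $\D(\Bl_{X_L}X)$ and $\D(X_L)$. If $X_L$ has codimension $l$, they are weakly crepant categorical resolutions of $\Bl_{X_L}X$ and $X_L$. In all cases $\XX$ agrees with $\D(\tX)$ up to constant families, where $\tX$ is a smooth projective variety resolving the indeterminacy of $X\dashrightarrow\PP(L^*)$.
\item The functor $\tY_L\to\YY_L$ kills only objects supported over $\Sing\HH_L$. It is an equivalence over every open subset of $\PP(L)$ whose preimage in $\HH_L$ is nonsingular.
\end{enumerate}
\end{thm}

The terms used here are defined in Section~\ref{sec:prelim}. If $X_L$ is smooth of codimension $l$, then $\HH_L$ is smooth, and we recover the main theorem of \cite{CT} and its refinement in \cite{JL}. In general $\XX$ and $\tY_L$ depend on a choice of principalisation of the base ideal.

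The idea is that the blowup can be reconstructed from $\HH_L$. In the transverse case its fibre over a point of $\PP(L^*)$ is the base locus of the corresponding hyperplane $L'\subset L$. By a theorem of Orlov, the derived category of this fibre is the nontrivial component of $\D(\HH_{L'})$. We replace $\D(\HH_L)$ by a categorical resolution and take the same components, in a family. When the resolution is weakly crepant, the result obeys the blowup formula and the mutation rule on which the argument of \cite{CT} rests.

Theorem~\ref{thm:main} would be false if we required $\XX$ to be the derived category of a birational model of $X$, or a linear subcategory of one (Remark~\ref{rem:needed}). Our second result says exactly when the obvious construction on such a model works. Let $\II$ be the ideal of $X_L$. Let $\pi\colon\tX\to X$ be any birational morphism from a smooth projective variety with $\II\cdot\OO_{\tX}=\OO(-F)$ invertible. Then $\tX$ maps to $\PP(L^*)$, with $\xi=H-F$, and its universal hyperplane section has a natural map $\rho\colon\tH\to\HH_L$.

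\begin{thm}\label{thm:lct}
Let $i\geq2$, and consider the following statements.
\begin{itemize}
\item[(a)] The sequence $\pi^*\A_0,\pi^*\A_1(\xi),\dots,\pi^*\A_{i-1}((i-1)\xi)$ is semiorthogonal. It therefore becomes a Lefschetz decomposition of $\D(\tX)$ when its first term is enlarged to the right orthogonal of the others.
\item[(b)] The functor $G\mapsto\rho^*G(-F)$ maps $\YY_L^{\perf}$ into the HP dual of this decomposition, and makes that dual a categorical resolution of $\YY_L$.
\end{itemize}
Both hold if the log canonical threshold of the base ideal satisfies
\[
\lct(\II)>i-1.
\]
Conversely, if both hold and some object of $\A_{i-1}$ has support $X$, then $\lct(\II)>i-1$.
\end{thm}

For an $m$-fold smooth base locus of codimension $c$ the condition reads $i\leq\lceil c/m\rceil$, with no separate assumption on $\HH_L$. In Theorem~\ref{thm:lct} all exceptional components are put in the first Lefschetz piece. So its dual is in general larger than that of \cite{CT}, and we do not claim that it is weakly crepant.

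We finish with two examples: the quadrics through a twisted cubic, and linear systems of cubic fourfolds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
The ground field is algebraically closed of characteristic zero, projective spaces parametrise lines, and all functors are derived. We omit pullbacks from tensor products and from divisor classes. As usual $V^*\subset H^0(X,\OO(H))$.

By a \emph{smooth and proper category} we mean an admissible subcategory $\B\subset\D(W)$, with $W$ smooth and projective. Such categories are saturated \cite{BK}. Hence the image of a fully faithful functor between them is admissible, as is every component of a semiorthogonal decomposition. Given $W\to S$, we call $\B$ \emph{$S$-linear} if it is stable under tensoring with $\Perf(S)$.

We use base change of linear decompositions \cite{BaseChange} along open immersions and projective bundles $T\to S$. In the second case let $p\colon W\times_ST\to W$ be the projection. Then $\B_T$ is generated by the twists $p^*\B(b)$ by powers of the relative $\OO(1)$, and consists of the objects $y$ with $p_*(y(b))\in\B$ for all $b$. The projection functors of a base changed decomposition are $T$-linear and commute with $p_*$.

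We use the projective bundle and blowup formulas of \cite{Orlov92} freely. If $\pi$ is the blowup of a smooth variety $M$ in a smooth centre $Z$ of codimension $c$, with exceptional divisor $E$, the latter is the decomposition
\[
\ang{\D(Z)_{1-c},\dots,\D(Z)_{-1},\pi^*\D(M)}.
\]
Here $\D(Z)_k$ is obtained by pulling back to $E$, pushing forward, and twisting by $-kE$.

For an effective Cartier divisor $\iota\colon D\hookrightarrow M$ and $G,G'\in\Perf(M)$ there is a triangle
\begin{equation}\label{eq:div}
\RHom(G(D),G')\to\RHom(G,G')\to\RHom(\iota^*G,\iota^*G').
\end{equation}
We also need the following result.

\begin{thm}[{Orlov \cite[Section~2, Proposition~2.10]{Orlov06}}]\label{thm:cayley}
Let $S$ be smooth, and let $Z\subset S$ be the zero scheme of a regular section of a vector bundle $\EE$ of rank $r$. Let $D\subset\PP(\EE^\vee)$ be the corresponding divisor, with projection $g\colon D\to S$. Let $\Phi\colon\D(Z)\to\D(D)$ be pullback to $\PP(\EE^\vee|_Z)$ followed by pushforward. Then $\Phi$ is fully faithful, both $\Phi$ and its right adjoint preserve perfect complexes, and
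\[
\D(D)=\ang{\Phi\D(Z),g^*\D(S)(1),\dots,g^*\D(S)(r-1)}.
\]
\end{thm}

\subsection{Homological projective duality}
Put $P=\PP(L)$ and $\cP=\PP(L^*)$, with hyperplane classes $\eta$ and $\xi$. The incidence divisor $Q\subset P\times\cP$ has two projections $q\colon Q\to P$ and $\cq\colon Q\to\cP$, both $\PP^{l-2}$-bundles. Let
\[
\Lambda=\ker(L\otimes\OO\to\OO(\xi))=\Omega_{\cP}(\xi),\qquad \UU=\cq^*\Lambda/\OO(-\eta).
\]
Then $Q=\PP(\Lambda)$, $\UU=\Omega_q(\xi)$ and $\UU^\vee=\Omega_{\cq}(\eta)$. For $j\geq1$ Bott's formula gives $q_*\wedge^j\UU=0$ and $\cq_*\wedge^j\UU^\vee=0$. Hence, for $j\geq 1$,
\begin{equation}\label{eq:bott}
\wedge^j\UU\in\ang{\cq^*\D(\cP)(b\eta)}_{1\leq b\leq l-2},\qquad
\wedge^j\UU^\vee\in\ang{q^*\D(P)(a\xi)}_{1\leq a\leq l-2}.
\end{equation}

Let $\B$ be a smooth and proper $\cP$-linear category. Its \emph{universal hyperplane section} $\HH(\B)$ is its base change along $\cq$, which is $P$-linear through $q$. For $\EE\subset\B$ we write $\EE\boxtimes\D(P)$ for the subcategory of $\HH(\B)$ generated by the pullbacks of objects of $\EE$, twisted by line bundles from $P$.

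\begin{df}[\cite{HPD,Perry}]
A \emph{Lefschetz decomposition} of $\B$ is a semiorthogonal decomposition $\ang{\B_0,\B_1(\xi),\dots,\B_n(n\xi)}$ with $\B_0\supset\dots\supset\B_n$. Its \emph{HP dual} is the $P$-linear category
\[
\ang{\B_1(\xi)\boxtimes\D(P),\dots,\B_n(n\xi)\boxtimes\D(P)}^\perp\subset\HH(\B).
\]
\end{df}

\begin{df}
A \emph{constant family} is a $\cP$-linear category equivalent to the base change of a smooth and proper category from the point to $\cP$. Two $\cP$-linear categories $\B,\B'$ \emph{agree up to constant families} if some $\cP$-linear category has two linear semiorthogonal decompositions, one into $\B$ and constant families, the other into $\B'$ and constant families.
\end{df}

Let $\iota\colon\HH_L\hookrightarrow X\times P$ be the universal member of $L$. Whatever the base locus, it is a Cartier divisor of class $H+\eta$. By \eqref{eq:div}, $\iota^*$ is fully faithful on $\A_k(kH)\boxtimes\D(P)\subset\D(X\times P)$ for $k\geq1$, and the images are semiorthogonal. They generate an admissible subcategory $\VV\subset\D(\HH_L)$ consisting of perfect complexes. We define
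\[
\YY_L\coloneqq\VV^\perp\subset\D(\HH_L).
\]
By Serre duality $\YY_L={}^\perp(\VV\otimes\omega_{\HH_L})$, so $\YY_L$ is admissible too. If $Y$ is a variety and $Y_L$ has the expected dimension, then $\YY_L\cong\D(Y_L)$ by faithful base change \cite{HPD,BaseChange}.

\subsection{Categorical resolutions}
Let $S$ be a projective scheme and $\CC\subset\D(S)$ a semiorthogonal component, and put $\CC^{\perf}=\CC\cap\Perf(S)$.

\begin{df}[\cite{Resolutions}]
A \emph{categorical resolution} of $\CC$ is a smooth and proper category $\TT$ with functors $\sigma^*\colon\CC^{\perf}\to\TT$ and $\sigma_*\colon\TT\to\CC$, such that $\sigma^*$ is left adjoint to $\sigma_*$ and the unit of the adjunction is an isomorphism. It is \emph{weakly crepant} if $\sigma^*$ is also right adjoint to $\sigma_*$.
\end{df}

\begin{rem}\label{rem:component}
Let $\TT$ be a weakly crepant categorical resolution of $\D(S)$. Suppose that $\EE\subset\Perf(S)$ is admissible in $\D(S)$ and that $\sigma^*\EE$ is admissible in $\TT$. By adjunction $(\sigma^*\EE)^\perp=\{t\mid\sigma_*t\in\EE^\perp\}$. So the same functors make $(\sigma^*\EE)^\perp$ a weakly crepant categorical resolution of $\EE^\perp$.
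\end{rem}

\section{Linear systems with arbitrary base locus}

\subsection{Resolving the universal member}
Categorical resolutions always exist, by Kuznetsov and Lunts \cite{KL}. We need one which is weakly crepant and linear over $X\times P$, and we construct it directly. For simple normal crossing varieties, a resolution as in the next lemma was obtained by gluing by Gerpe Vilas and Shuklin \cite{GS}. We have to allow multiplicities.

\begin{lem}\label{lem:sum}
Let $D=D_1+\dots+D_r$ be a sum of smooth divisors, not necessarily distinct, in a smooth projective variety $M$. Then $\D(D)$ has an $M$-linear weakly crepant categorical resolution $(\cS,\tau^*,\tau_*)$ which is an equivalence over $M\setminus\Sing D$. Moreover $\cS$ has an $M$-linear semiorthogonal decomposition into the categories $\D(D_\alpha)$.
\end{lem}

\begin{proof}
Let $\beta\colon W_0\to M\times\PP^1$ be the blowup of $D\times0$, with exceptional divisor $E$. If $f$ is a local equation of $D$ and $t$ is a coordinate at $0$, one chart of $W_0$ is smooth and the other is $\{tw=f\}$. So $W_0$ is normal and Gorenstein, and $K_\beta=E$. It is also the divisor of Theorem~\ref{thm:cayley} for the section $(f,t)$ of a bundle of rank two. Twisting that decomposition by $\OO(-1)$ gives an $M$-linear equivalence $\Theta\colon\D(D)\to\ker\beta_*$ which preserves perfect complexes.

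Define $W\to M\times\PP^1$ by blowing up $D_1,\dots,D_r$ in turn, each inside the current strict transform of $M\times0$, which is isomorphic to $M$. Then $W$ is smooth. Write $f=f_1f'$, where $f_1$ is the equation of $D_1$. The first blowup turns the ideal $(t,f)$ into $e\cdot(t/e,f')$, where $e$ is the equation of its exceptional divisor. By induction $(t,f)\OO_W=\OO(-K_{W/M\times\PP^1})$. We obtain a crepant birational morphism $\mu\colon W\to W_0$. Normality and Grauert--Riemenschneider vanishing give $\mu_*\OO_W=\OO_{W_0}$.

Put $\cS=\ker(\beta\mu)_*\subset\D(W)$, $\tau^*=\mu^*\Theta$ and $\tau_*=\Theta^{-1}\mu_*$. On perfect complexes $\mu^!=\mu^*$ and $\mu_*\mu^*=\mathrm{id}$, so this is a weakly crepant resolution. The blowup formula gives the decomposition of $\cS$. Over $M\setminus\Sing D$ the variety $W_0$ is smooth, so the crepant map $\mu$ is an isomorphism there.
\end{proof}

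By Hironaka's theorem there is a sequence of blowups $\tX=X_N\to\dots\to X_0=X$, with smooth connected centres $Z_j\subset X_{j-1}$ of codimension $c_j\geq2$ and exceptional divisors $E_j$, with the following property. If $\II_0=\II$ and $\II_j=\II_{j-1}\cdot\OO_{X_j}(E_j)$, then $\II_{j-1}$ vanishes on $Z_j$, and
\[
\II_N=\OO(-F_1-\dots-F_n)
\]
for smooth divisors $F_\alpha$, not necessarily distinct. Indeed, order reduction for the marked ideal $(\II,1)$ \cite[Theorem~3.69]{Kollar} gives such a sequence ending in the unit ideal, if divisorial centres are allowed, and its exceptional divisors and divisorial centres form a simple normal crossing divisor. Omitting the divisorial steps only multiplies the later ideals by the equations of those centres.

Define divisors $\HH_j\subset X_j\times P$ by $\HH_0=\HH_L$, with $\HH_j$ the pullback of $\HH_{j-1}$ minus $E_j\times P$. Then $Z_j\times P\subset\HH_{j-1}$ and
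\[
\HH_N=\tH+\sum_\alpha F_\alpha\times P .
\]
Here $\tH$ is the universal hyperplane section of $\tX\to\cP$. It is a $\PP^{l-2}$-bundle over $\tX$, hence smooth. Let $\cS\subset\D(W)$ be the resolution of $\HH_N$ given by Lemma~\ref{lem:sum}. We now remove some components from it, following the method of \cite{Resolutions,CT}.

\begin{prop}\label{prop:T}
There is an $X\times P$-linear weakly crepant categorical resolution $(\TT,\sigma^*,\sigma_*)$ of $\D(\HH_L)$ which is an equivalence over the complement of $\Sing\HH_L$. The category $\cS$ has a linear semiorthogonal decomposition into $\TT$ and copies of the categories $\D(Z_j\times P)$.
\end{prop}

\begin{proof}
Let $\nu_j\colon\HH_j\to\HH_{j-1}$ and $\nu\colon\HH_N\to\HH_L$ be the natural maps. As $c_j\geq2$, the pushforward of $\OO(E_j)$ to $X_{j-1}$ is $\OO$. Pushing forward the ideal sequence of $\HH_j$ gives $\nu_{j*}\OO=\OO$. So $\nu_j^*$ is fully faithful on perfect complexes.

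Twisting by $-\HH_j$ takes $\D(Z_j\times P)_{-k}$ to $\D(Z_j\times P)_{-k-1}$. By \eqref{eq:div} and the blowup formula, the categories
\begin{equation}\label{eq:exc}
\D(Z_j\times P)_{2-c_j},\ \dots,\ \D(Z_j\times P)_{-1}
\end{equation}
therefore restrict fully faithfully to $\HH_j$, remain semiorthogonal there, and are right orthogonal to all pullbacks from $X_{j-1}\times P$. Restrictions from $X_{j-1}\times P$ generate $\Perf(\HH_{j-1})$ up to direct summands. Hence the restricted categories are right orthogonal to $\nu_j^*\Perf(\HH_{j-1})$.

Pull these categories back to $\HH_N$ and apply $\tau^*$. Taken for $j=N,\dots,1$, they form a semiorthogonal sequence in $\cS$. Let $\NN$ be the admissible subcategory it generates, and put
\[
\TT={}^\perp\NN\subset\cS,\qquad\sigma^*=\tau^*\nu^*,\qquad\sigma_*=\nu_*\tau_*.
\]
We have just seen that $\sigma^*$ takes values in $\TT$. So $\TT$ is a categorical resolution.

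By adjunction $\nu^!G=\nu^*G(R)$ for perfect $G$, where $R=\sum(c_j-2)E_j$. We claim that the cone of $\tau^*\nu^*G\to\tau^*(\nu^*G(R))$ lies in $\NN$. Since $\NN$ is closed under summands, we may assume that $G$ is restricted from $X\times P$. Add the terms of $R$ in the order $j=1,\dots,N$. At the $j$th step we have a map $G'\to G'((c_j-2)E_j)$ on $X_j\times P$, with $G'$ pulled back from $X_{j-1}\times P$. Its cone is an extension of objects of the categories \eqref{eq:exc}, which proves the claim. For $t\in\TT$ we conclude that
\[
\Hom(t,\sigma^*G)=\Hom(t,\tau^*\nu^!G)=\Hom(\tau_*t,\nu^!G)=\Hom(\sigma_*t,G).
\]

Finally, work over the complement of $\Sing\HH_L$. If $\HH_{j-1}$ is smooth, then $\HH_j$ is its blowup in $Z_j\times P$, which has codimension $c_j-1$. So $\HH_j$ is smooth, and the restrictions of \eqref{eq:exc} are the exceptional components of its blowup formula. By induction $\HH_N$ is smooth and $\cS\cong\D(\HH_N)=\ang{\NN,\nu^*\D(\HH_L)}$.
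\end{proof}

By Remark~\ref{rem:component}, the category
\[
\tY_L\coloneqq(\sigma^*\VV)^\perp\subset\TT
\]
is a weakly crepant categorical resolution of $\YY_L$. It satisfies Theorem~\ref{thm:main}(3) by Proposition~\ref{prop:T}.

The whole construction commutes with base change along $q\colon Q\to P$. Thus $\TT_Q\subset\D(W_Q)$, where $W_Q=W\times_PQ$, is a weakly crepant categorical resolution of $\HH_L\times_PQ$. We denote its pullback functor by $\sigma_Q^*$, and keep the letter $q$ for $W_Q\to W$.

\subsection{The categorical blowup}
From now on $A,A'$ denote objects of $\D(X)$. Put $o=\sigma^*\OO_{\HH_L}$, and let $\DD_b\subset\TT$ be the image of the functor $A\mapsto A\otimes o(b\eta)$. By \eqref{eq:div} this functor is fully faithful, and any $l-1$ consecutive $\DD_b$ are semiorthogonal.

The dualising sheaf of $\HH_L$ is $\omega=\omega_X(H+(1-l)\eta)$. For perfect $G$ and $t\in\TT$, weak crepancy and Serre duality on $\HH_L$ give
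\[
\RHom(\sigma^*G,t)^*\cong\RHom(t,\sigma^*(G\otimes\omega)[\dim\HH_L]).
\]
Hence $\DD_b^\perp={}^\perp\DD_{b-l+1}$. So one and the same $X$-linear category $\ZZ$ appears in the three decompositions
\begin{equation}\label{eq:T}
\TT=\ang{\ZZ,\DD_1,\dots,\DD_{l-1}}=\ang{\DD_0,\ZZ,\DD_1,\dots,\DD_{l-2}}=\ang{\DD_{2-l},\dots,\DD_0,\ZZ}.
\end{equation}

Apply \eqref{eq:div} to $W_Q\subset W\times\cP$. For $t,t'\in\TT$ it shows that $\RHom(q^*t(a\xi),q^*t')$ is the cone of a map
\begin{equation}\label{eq:Q}
\RHom(t(\eta),t')\otimes H^\bullet(\cP,\OO(-a-1))\to\RHom(t,t')\otimes H^\bullet(\cP,\OO(-a)).
\end{equation}
Let $\RR_b\subset\TT_Q$ be generated by the $q^*\DD_b(a\xi)$, $a\in\mathbb{Z}$. By \eqref{eq:Q}, the sequence $\RR_1,\dots,\RR_{l-2}$ is semiorthogonal and consists of copies of $\D(X\times\cP)$.

\begin{df}
The \emph{categorical blowup} is $\XX\coloneqq\ang{\RR_1,\dots,\RR_{l-2}}^\perp\subset\TT_Q$. We write $\lambda\colon\TT_Q\to\XX$ for the left adjoint of the inclusion.
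\end{df}

By \eqref{eq:T} and \eqref{eq:Q}, the fully faithful functor $q^*$ maps $\ZZ$ into $\XX$. We identify $\ZZ$ with its image.

Next we define the structure sheaves of the blowup and of its exceptional divisor. For a vector bundle $\EE$ with a map to $\OO(H)$, let $\Kos(\EE)$ be the Koszul complex, with term $\wedge^j\EE(-jH)$ in degree $-j$. On $\HH_L$ the evaluation map $L\otimes\OO\to\OO(H)$ kills $\OO(-\eta)$. So we can put
\[
u=\sigma_Q^*\Kos(\UU)\in\TT_Q,\qquad v=\sigma^*\Kos\bigl((L\otimes\OO)/\OO(-\eta)\bigr)\in\TT,\qquad\varpi^*A=A\otimes u.
\]

\begin{lem}\label{lem:hom}
We have $\varpi^*A=\lambda q^*(A\otimes o)\in\XX$ and $A\otimes v\in\ZZ$. The functor $\varpi^*$ is fully faithful, and there is a triangle
\begin{equation}\label{eq:tri}
\varpi^*(A(-H))(\xi)\to\varpi^*A\to A\otimes v.
\end{equation}
Moreover, for $z,z'\in\ZZ$:
\begin{itemize}
\item[(a)] $\RHom(\varpi^*A(a\xi),\varpi^*A')\cong\RHom(A(aH),A')$ for $0\leq a\leq l-1$;
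\item[(b)] $\RHom(\varpi^*A(a\xi),z)=0$ for $1\leq a\leq l-1$;
\item[(c)] $\RHom(z(a\xi),\varpi^*A)=0$ for $0\leq a\leq l-2$;
\item[(d)] $\RHom(z(a\xi),z')=0$ for $1\leq a\leq l-2$;
\item[(e)] $\RHom(A\otimes v,A'\otimes v)\cong\RHom(A,A'\otimes\Kos(L\otimes\OO_X))$.
\end{itemize}
\end{lem}

\begin{proof}
On $X\times P$ the map $\OO(-\eta)\to\OO(H)$ is the equation of $\HH_L$, which is a nonzerodivisor. Therefore the Koszul complex defining $v$, pushed forward to $X\times P$, is quasi-isomorphic to the pullback of $\Kos(L\otimes\OO_X)$ from $X$. As $\OO_P(-b)$ is acyclic for $1\leq b\leq l-1$, this gives $A\otimes v\in\ZZ$.

In the same way the complex defining $u$, pushed forward to $X\times Q$, is the pullback of $\Kos(\Lambda)$ from $X\times\cP$. Hence
\[
\RHom(A\otimes q^*o(b\eta+a\xi),\varpi^*A')=\RHom_{X\times Q}(A(b\eta+a\xi),A'\otimes\Kos(\Lambda)).
\]
This vanishes for $1\leq b\leq l-2$, because $\cq_*\OO(-b\eta)=0$. So $\varpi^*A'\in\XX$. The cone of $q^*o\to u$ is an extension of shifts of the objects $q^*o\otimes\wedge^j\UU(-jH)$ with $j\geq1$. By \eqref{eq:bott} these lie in $\ang{\RR_1,\dots,\RR_{l-2}}$. Thus $\varpi^*A=\lambda q^*(A\otimes o)$.

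Now take $b=0$. For $0\leq a,j\leq l-1$ the bundle $\wedge^j\Lambda(-a\xi)=\Omega^j_{\cP}(j-a)$ is acyclic unless $j=a$. In that case its cohomology is one-dimensional, in degree $j$. This proves (a). For $a=0$ the isomorphism is induced by $\OO\to\Kos(\Lambda)$, so $\varpi^*$ is fully faithful.

The triangle \eqref{eq:tri} comes from the exact sequence of Koszul complexes associated with
\[
0\to\UU\to(L\otimes\OO)/\OO(-\eta)\to\OO(\xi)\to0.
\]

For (b), replace $\varpi^*A$ by $q^*(A\otimes o)$ and use \eqref{eq:Q}. The first term vanishes since $\ZZ\subset\DD_1^\perp$, and the second since $\OO(-a)$ is acyclic.

For (c) we treat the terms of $\Kos(\UU)$ separately. If $j\leq l-3$, then $\wedge^j\UU$ has a resolution by the bundles $\wedge^{j-b}\Lambda(-b\eta)$, $0\leq b\leq j$. So these terms contribute objects of the category generated by $\RR_{3-l},\dots,\RR_0$. There are no morphisms from $z(a\xi)$ to this category, by \eqref{eq:Q} and the last decomposition in \eqref{eq:T}. The remaining term is $\wedge^{l-2}\UU=\OO(\eta-\xi)$. It contributes $\RHom(z((a+1)\xi),q^*t')$ with $t'\in\DD_1$. Here the first term of \eqref{eq:Q} vanishes since $\ZZ\subset{}^\perp\DD_0$, and the second since $\OO(-a-1)$ is acyclic.

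Part (d) is the projective bundle formula for $q$. Finally, by (b) and \eqref{eq:tri} the left side of (e) equals $\RHom(\varpi^*A,A'\otimes v)=\RHom_{\TT}(A\otimes o,A'\otimes v)$. The first paragraph identifies this with the right side.
\end{proof}

\begin{prop}\label{prop:orlov}
For each $0\leq k\leq l-1$ there is a semiorthogonal decomposition
\[
\XX=\ang{\ZZ,\dots,\ZZ((k-1)\xi),\ \varpi^*\D(X)(k\xi),\ \ZZ(k\xi),\dots,\ZZ((l-2)\xi)}.
\]
\end{prop}

\begin{proof}
Semiorthogonality is Lemma~\ref{lem:hom}(b)--(d). Let $x\in\XX$ be right orthogonal to all the pieces. By \eqref{eq:tri} it is right orthogonal to $\varpi^*\D(X)(a\xi)$, and hence to $q^*\DD_0(a\xi)$, for all $0\leq a\leq l-1$. These categories generate $\RR_0$. So $x$ is right orthogonal to $\RR_0,\dots,\RR_{l-2}$, and hence to every $\RR_b$, as $\cq$ is a $\PP^{l-2}$-bundle. By \eqref{eq:T} it is then right orthogonal to $q^*\TT(a\xi)$ for $0\leq a\leq l-2$. These generate $\TT_Q$, so $x=0$.
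\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The scheme $\HH_L$ is the divisor associated with the section of $L^*\otimes\OO(H)$ on $X$ which cuts out $X_L$. Likewise $\HH_L\times_PQ$ is associated with the induced section of $\Lambda^\vee(H)$ on $X\times\cP$. Wherever $X_L$ has codimension $l$, both sections are regular, and the second cuts out $\Bl_{X_L}X$. The first two assertions now follow from Theorem~\ref{thm:cayley}, Proposition~\ref{prop:T} and Remark~\ref{rem:component}. Where $X_L$ is also smooth, $u$ corresponds to the structure sheaf of the blowup, $\varpi^*$ to the usual pullback, and $\ZZ$ to $\D(X_L)_0$.

For the last assertion we use the category $\cS_Q$. By Proposition~\ref{prop:T} it decomposes into $\XX$, the constant families $\RR_1,\dots,\RR_{l-2}$, and copies of the $\D(Z_j\times Q)$. By Lemma~\ref{lem:sum} it also decomposes into $\D(\tH\times_PQ)$ and the $\D(F_\alpha\times Q)$. The projective bundle formula for $\cq$ splits $\D(Z_j\times Q)$ and $\D(F_\alpha\times Q)$ into constant families. Finally, $\tH\times_PQ$ is associated with the regular section of a twist of $\Lambda^\vee$ on $\tX\times\cP$ which cuts out the graph of $\tX\to\cP$. By Theorem~\ref{thm:cayley} its derived category decomposes into $\D(\tX)$ and $l-2$ copies of $\D(\tX\times\cP)$.
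\end{proof}

\subsection{Stupid Lefschetz decomposition}
As in \cite{CT}, we begin with the case $i=1$, where $\tY_L=\TT$. Put
\[
\XX_0=\ang{\varpi^*\D(X),\ZZ},\qquad\GG=\ang{\ZZ(\xi),\dots,\ZZ((l-2)\xi)}.
\]
Proposition~\ref{prop:orlov} gives a Lefschetz decomposition of $\XX$ with pieces $\XX_0\supset\ZZ\supset\dots\supset\ZZ$.

The universal hyperplane sections $\HH(\XX)\subset\HH(\TT_Q)$ live on the $\PP^{l-2}$-bundle
\[
p\colon W_Q\times_{\cP}Q\to W_Q.
\]
They are $P$-linear through the second factor, and we denote the hyperplane class coming from that factor by $\eta'$. The HP dual of our decomposition is
\[
\XX^\natural=(\GG\boxtimes\D(P))^\perp=\{y\in\HH(\XX)\mid p_*(y(b\eta'))\in\XX_0\text{ for all }b\}.
\]

\begin{prop}\label{prop:stupid}
There is a $P$-linear equivalence $\Psi\colon\TT\to\XX^\natural$ such that
\begin{equation}\label{eq:Psi}
\Psi(A\otimes o)\cong p^!\varpi^*A=p^*(\varpi^*A(\xi))((1-l)\eta')[l-2].
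\end{equation}
\end{prop}

\begin{proof}
The bundle $p$ has a diagonal section $\delta$, with $\delta^*\eta'=\eta$ and $\delta^*(\Omega_p(\eta'))=\UU^\vee$. Write $\lambda$ also for the projection $\HH(\TT_Q)\to\HH(\XX)$, and put
\[
\Psi=\lambda\delta_*q^*\colon\TT\to\HH(\XX),\qquad\theta=p_*\Psi=\lambda q^*\colon\TT\to\XX.
\]
Then $\Psi$ is $P$-linear, so $p_*(\Psi t(b\eta'))=\theta(t(b\eta))$.

\emph{Step 1: the values of $\Psi$.} The functor $\theta$ kills $\DD_1,\dots,\DD_{l-2}$, is the identity on $\ZZ$, and sends $A\otimes o$ to $\varpi^*A$. By \eqref{eq:T},
\begin{equation}\label{eq:theta}
\theta(\TT)\subset\XX_0,\qquad\theta(\DD_{l-1}^\perp)\subset\ZZ.
\end{equation}
The first inclusion shows that $\Psi$ takes values in $\XX^\natural$. For $y=\Psi(A\otimes o)$ we have $p_*(y(b\eta'))=0$ when $1\leq b\leq l-2$. By the projective bundle formula $y((l-1)\eta')$ is a pullback. So $y$ lies in the image of the fully faithful functor $p^!$, and $y\cong p^!p_*y$. This is \eqref{eq:Psi}.

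\emph{Step 2: a comparison of morphisms.} Suppose that $y\in\HH(\XX)$ satisfies $p_*(y(b\eta'))\in\ZZ$ for $1\leq b\leq l-2$. We claim that
\begin{equation}\label{eq:key}
p_*\colon\Hom(\Psi t,y)\to\Hom(\theta t,p_*y)
\end{equation}
is bijective for every $t\in\TT$. By Beilinson's resolution of the diagonal, the cone of the counit $p^*p_*\Psi t\to\Psi t$ is an extension of shifts of the objects $p^*x_b(-b\eta')$, $1\leq b\leq l-2$, where
\[
x_b=p_*(\Psi t\otimes\Omega_p^b(b\eta'))=\lambda(q^*t\otimes\wedge^b\UU^\vee).
\]
By \eqref{eq:bott} and \eqref{eq:theta}, $x_b$ lies in the category generated by $\XX_0(\xi),\dots,\XX_0((l-2)\xi)$. This category is left orthogonal to $\ZZ$ by Lemma~\ref{lem:hom}(b),(d). Hence
\[
\RHom(p^*x_b(-b\eta'),y)=\RHom(x_b,p_*(y(b\eta')))=0,
\]
which proves the claim.

\emph{Step 3: full faithfulness.} Let $t\in\TT$ be arbitrary, let $t'$ lie in $\ZZ$ or in $\DD_0$, and consider
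\[
\Hom(t,t')\xrightarrow{\ \Psi\ }\Hom(\Psi t,\Psi t')\xrightarrow{\ p_*\ }\Hom(\theta t,\theta t')=\Hom(t,q_*\theta t').
\]
The composite is induced by the unit $t'\to q_*\theta t'$, which is an isomorphism. This is clear for $t'\in\ZZ$, and for $t'\in\DD_0$ it holds because $q_*\wedge^j\UU=0$ for $j\geq1$.

The second arrow is bijective as well. For $t'\in\DD_0$ this follows from $\Psi t'\cong p^!p_*\Psi t'$. For $t'\in\ZZ$ we have $t'(b\eta)\in\DD_{l-1}^\perp$ when $1\leq b\leq l-2$, so Step~2 applies by \eqref{eq:theta}. Thus the first arrow is bijective. By $P$-linearity it is also bijective for $t'$ in any $\DD_b$, and by \eqref{eq:T} for all $t'$.

\emph{Step 4: essential surjectivity.} The image of $\Psi$ is admissible. Let $y\in\XX^\natural$ be right orthogonal to it. By \eqref{eq:Psi}, each $p_*(y(b\eta'))$ is right orthogonal to $\varpi^*\D(X)(\xi)$ as well as to $\GG$. So it lies in $\ZZ$, by Proposition~\ref{prop:orlov} with $k=1$. Taking $t=p_*y\in\ZZ$ in \eqref{eq:key} gives $p_*y=0$. The same argument applies to every twist $y(b\eta')$, so $y=0$.
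\end{proof}

\subsection{General Lefschetz decomposition}
We now interlace the pieces of \eqref{eq:lef} with the copies of $\ZZ$, as in \cite{CT}, and discard constant families, as in \cite{JL}. We repeatedly use that $\A_k(nH)\subset\A_n(nH)$ for $0\leq n\leq k$.

For $j\geq l-1$ and $a\in\mathbb{Z}$ put
\[
\FF_{j,a}=\varpi^*\bigl(\A_j((j-l+1)H)\bigr)(a\xi).
\]
Let $\FF$ be generated by all the $\FF_{j,a}$; those with $0\leq a\leq l-1$ suffice. Let $j\geq j'\geq l-1$ and $0\leq a\leq l-1$. By Lemma~\ref{lem:hom}(a) there are no morphisms from $\FF_{j,a}$ to $\FF_{j',0}$ unless $j=j'$ and $a=0$. So $\FF$ is an admissible $\cP$-linear subcategory, made of constant families with fibres $\A_{l-1},\dots,\A_{i-1}$. By definition $\XX=\ang{\Xref,\FF}$.

For $0\leq k\leq l-2$ put $\B_k=\ang{\varpi^*\A_k,\ZZ}$, so that $\TA_k=\Xref\cap\B_k$. If $i<l$, then $\FF=0$ and the next lemma is trivial.

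\begin{lem}\label{lem:ref}
The category $\B_k$ is contained in the category generated by $\TA_k$ and $\FF$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:hom}(e), the functor $A\mapsto A\otimes v$ is fully faithful on $\A_j((j-l+1)H)$ for each $j\geq l$, and the images are semiorthogonal. Indeed, only the term $\OO$ of the Koszul complex contributes to the relevant morphisms. The images generate an admissible subcategory $\ZZ'\subset\ZZ$, and we write $\ZZ=\ang{\CC,\ZZ'}$. By \eqref{eq:tri} the $j$th image consists of cones of maps from $\FF_{j-1,1}$ to $\FF_{j,0}$. So $\ZZ'\subset\FF$.

It remains to treat $x\in\ang{\varpi^*\A_k,\CC}$. Choose a triangle $\varpi^*A\to x\to x'$ with $A\in\A_{l-1}$ and $x'$ right orthogonal to $\varpi^*\A_{l-1}=\FF_{l-1,0}$. As $\A_{l-1}\subset\A_k$, we have $x'\in\ang{\varpi^*\A_k,\CC}$.

Every other $\FF_{j,a}$ with $0\leq a\leq l-1$ is left orthogonal to this whole category. For $\varpi^*\A_k$ this follows from Lemma~\ref{lem:hom}(a), since $1\leq j-l+1+a\leq j$. For $\CC$ and $a\geq1$ it is Lemma~\ref{lem:hom}(b). For $\CC$ and $a=0$ we have $j\geq l$, and it follows from \eqref{eq:tri}, Lemma~\ref{lem:hom}(b) and the definition of $\CC$. Hence $x'\in\TA_k$.
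\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:hom}(a)--(d) the sequence
\[
\B_0,\ \B_1(\xi),\ \dots,\ \B_{l-2}((l-2)\xi)
\]
is semiorthogonal. Consider the category generated by this sequence and $\FF$. It contains $\ZZ,\dots,\ZZ((l-2)\xi)$. Modulo these, \eqref{eq:tri} identifies $\varpi^*A(a\xi)$ with $\varpi^*(A(aH))$ for $0\leq a\leq l-1$. So it contains every $\varpi^*(\A_k(kH))$: use $\B_k(k\xi)$ for $k\leq l-2$, and $\FF_{k,l-1}$ for $k\geq l-1$. By Proposition~\ref{prop:orlov} it is all of $\XX$. Lemma~\ref{lem:ref} now gives the Lefschetz decomposition
\[
\Xref=\ang{\TA_0,\TA_1(\xi),\dots,\TA_{l-2}((l-2)\xi)}.
\]

Its HP dual is the right orthogonal in $\HH(\XX)$ to $\FF\boxtimes\D(P)$ and the $\TA_k(k\xi)\boxtimes\D(P)$, $k\geq1$. By Lemma~\ref{lem:ref} we may replace $\TA_k$ by $\B_k$ here. Since $Q\to P$ is a $\PP^{l-2}$-bundle, $\FF\boxtimes\D(P)$ is generated by the $\FF_{j,a}\boxtimes\D(P)$ with $1\leq a\leq l-1$. So the dual is $(\GG'\boxtimes\D(P))^\perp$, where $\GG'$ is generated by
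\[
\GG,\qquad\varpi^*\A_k(k\xi)\ \ (1\leq k\leq l-2),\qquad\FF_{j,a}\ \ (j\geq l-1,\ 1\leq a\leq l-1).
\]

Modulo $\GG$, the triangle \eqref{eq:tri} identifies $\varpi^*A(a\xi)$ with $\varpi^*(A((a-1)H))(\xi)$ for $1\leq a\leq l-1$. Therefore $\GG'$ is generated by $\GG$ and the objects
\[
\varpi^*(A(-H))(\xi),\qquad A\in\ang{\A_1(H),\dots,\A_{i-1}((i-1)H)}.
\]
By \eqref{eq:Psi}, the dual is thus the right orthogonal in $\XX^\natural$ to $\Psi(\sigma^*\VV(-H))$. Hence $t\mapsto\Psi(t(-H))$ is a $P$-linear equivalence from $\tY_L$ onto it.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}\label{rem:needed}
One cannot always stay inside the derived category of a birational model of $X$. Take $X=\PP^1$ with $H$ of degree two, $i=1$, and $L$ spanned by $x^2$ and $xy$. Then $\YY_L=\D(\HH_L)$, and $\HH_L\to P$ has degree two. The only smooth model is $X\cong\cP$, whose universal hyperplane section is $P$. A fully faithful $P$-linear functor $\Perf(\HH_L)\to\D(P)$ would send $\OO$ to a complex whose derived endomorphism algebra at the generic point has total dimension two. This is impossible, as that dimension is a square.
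\end{rem}

\subsection{Commutative blowups and the log canonical threshold}
Now let $\pi\colon\tX\to X$, $F$ and $\rho\colon\tH\to\HH_L$ be as in Theorem~\ref{thm:lct}, and let $K_\pi$ be the relative canonical divisor. For $k\geq0$ the derived pushforward
\[
\JJ_k=\pi_*\OO(K_\pi-kF)
\]
is the multiplier ideal of $\II^k$. This follows by passing to a log resolution and using local vanishing \cite[Theorem~9.4.1]{Lazarsfeld}. We have $\JJ_k=\OO_X$ if and only if $k<\lct(\II)$.

\begin{lem}\label{lem:mult}
Let $k\geq1$ and suppose that $\JJ_{k-1}=\OO_X$. Let $S_k\subset X$ be the subscheme defined by $\JJ_k$. Then $S_k\times P\subset\HH_L$. If $\JJ'_k\subset\OO_{\HH_L}$ is its ideal, then for $G',G\in\Perf(\HH_L)$
\[
\RHom(\rho^*G'(-kF),\rho^*G(-F))\cong\RHom(G'\otimes\JJ'_k,G).
\]
If $\JJ_1=\OO_X$, then $\rho_*\OO_{\tH}=\OO_{\HH_L}$.
\end{lem}

\begin{proof}
The divisor $\tH\subset\tX\times P$ has class $H-F+\eta$. Twist its ideal sequence by $K_\pi-kF$ and push it forward to $X\times P$. This exhibits $\iota_*\rho_*\OO_{\tH}(K_\pi-kF)$ as the cone of the injective map
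\[
\JJ_{k-1}(-H-\eta)\to\JJ_k
\]
given by the equation of $\HH_L$. So $S_k\times P\subset\HH_L$ and $\rho_*\OO_{\tH}(K_\pi-kF)=\JJ'_k$. By adjunction $\rho^!G=\rho^*G(K_\pi-F)$, and the formula follows from Grothendieck duality.

If $\JJ_1=\OO_X$, then $\rho_*\rho^!\OO\cong\OO$. By duality the algebra $\rho_*\OO_{\tH}$ is an invertible sheaf, so it equals $\OO_{\HH_L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lct}]
Suppose that $\lct(\II)>i-1$, so that $\JJ_k=\OO_X$ for $k\leq i-1$. For $1\leq a\leq i-1$, $A\in\A_a$ and $A'\in\A_0$, duality gives
\[
\RHom(\pi^*A(a\xi),\pi^*A')=\RHom(A(aH)\otimes\JJ_a,A')=0.
\]
This proves (a).

The HP dual is the right orthogonal in $\D(\tH)$ to the objects
\[
\rho^*G'(-kF),\qquad G'=\iota^*(A(kH+b\eta)),\quad A\in\A_k,\quad k\geq1,\quad b\in\mathbb{Z}.
\]
Each such $G'$ lies in $\VV$. By Lemma~\ref{lem:mult} the dual therefore contains $\rho^*G(-F)$ for all $G\in\YY_L^{\perf}$. A right adjoint to this functor is $y\mapsto\rho_*(y(F))$, followed by the right adjoint of the inclusion $\YY_L\subset\D(\HH_L)$. The unit is an isomorphism because $\rho_*\OO=\OO$. This proves (b).

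Conversely, assume (a) and (b), and let $A\in\A_{i-1}$ have support $X$. The Koszul complex on $\cP$ shows that $\pi^*A$ lies in the category generated by $\pi^*A(\xi),\dots,\pi^*A(l\xi)$. So it is not right orthogonal to all of these, and (a) forces $i\leq l$.

Suppose that $\lct(\II)\leq i-1$. Let $k$ be minimal with $\JJ_k\neq\OO_X$, so that $1\leq k\leq i-1$. Put
\[
G'=\iota^*(A(kH))\in\VV,\qquad y=G'\otimes\OO_{S_k\times P}\in\D(\HH_L).
\]
Then $y\neq0$, because $A$ has full support. By (b) and Lemma~\ref{lem:mult}, $G'\otimes\JJ'_k$ is left orthogonal to $\YY_L^{\perf}$. The same holds for $G'$, and hence for $y$.

We claim that $y\in\VV$. Let $y'$ be its component in $\YY_L$ for the decomposition $\ang{\YY_L,\VV}$. Then $y'$ is also left orthogonal to $\YY_L^{\perf}$. By Serre duality it is right orthogonal to $\YY_L^{\perf}\otimes\omega_{\HH_L}^{-1}$, which is the left orthogonal of $\VV$ in $\Perf(\HH_L)$. It is right orthogonal to $\VV$ too, and so to all perfect complexes. Thus $y'=0$, as claimed.

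Let $\iota^*y_j$, with $y_j\in\A_j(jH)\boxtimes\D(P)$ and $1\leq j\leq i-1$, be the components of $y$ in $\VV$. Put $y_0=y_i=0$. We compute in two ways the components of $\iota_*y$ in the decomposition of $\D(X\times P)$ induced by \eqref{eq:lef}. Since $\iota_*y$ is pulled back from $X$, so are all its components. On the other hand, the triangles
\[
y_j\to\iota_*\iota^*y_j\to y_j(-H-\eta)[1]
\]
show that the $j$th component is an extension of $y_j$ and $y_{j+1}(-H-\eta)[1]$. Descending induction from $y_i=0$ and ascending induction from $y_0=0$ give, respectively,
\[
y_j\in\ang{\D(X)(b\eta)}_{j+1-i\leq b\leq0}\qquad\text{and}\qquad y_j\in\ang{\D(X)(b\eta)}_{1\leq b\leq j}.
\]
As $i\leq l$, there are no nonzero morphisms from the second category to the first. So every $y_j$ vanishes. This contradicts $y\neq0$.
\end{proof}

\section{Two examples}
The first example lies outside the hypotheses of \cite{CT} and \cite{JL}, but its dual can be written down. The second shows both sides of the threshold.

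\subsection{First example}
Let $X=\PP^3$, with plane class $h$. Take $H=2h$ and $\A_0=\A_1=\ang{\OO(-2h),\OO(-h)}$, and let $L$ be the net of quadrics through a twisted cubic $C$. Here $i=2$ and $l=3$, while $C$ has codimension two. The category $\YY_L$ is that of the even Clifford algebra of the net \cite{Quadrics}. The discriminant is a double conic, so the associated double cover of $P=\PP^2$ is a union of two planes.

A single blowup $\tX=\Bl_C\PP^3$ resolves the base locus, and $\TT=\D(\tH)$. The map $\tX\to\cP$ is a $\PP^1$-bundle whose fibres are the secant lines of $C$. Hence $\tH\to Q\to P$ is a tower of $\PP^1$-bundles with relative hyperplane classes $h$ and $\xi$, and
\[
\TT=\ang{\D(P)(-h),\D(P)(\xi-h),\D(P)(-\xi),\D(P)}.
\]
Since $K_{\tH}=-2h-2\eta$, mutating the first piece to the far right turns it into $\D(P)(h)$. The last two pieces then form $\sigma^*\VV$, so
\[
\tY_L=\ang{\D(\PP^2)(\xi-h),\D(\PP^2)(-\xi)}.
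\]
Theorem~\ref{thm:lct} applies as well, since $\lct(\II)=2$. The HP dual it gives for the variety $\Bl_C\PP^3$ is the right orthogonal of $\sigma^*\VV(-F)$, so it is again $\tY_L$, up to a twist.

\subsection{Second example}
Let $X=\PP^5$, with $\OO(H)=\OO(3)$ and $\A_0=\A_1=\ang{\OO,\OO(1),\OO(2)}$. Then $\YY_L$ is the family of K3 categories \cite{Cubic} of the cubic fourfolds in $L$, and the condition of Theorem~\ref{thm:lct} is $\lct(\II)>1$.

This condition holds as soon as one member $D$ of $L$ has rational singularities. Indeed, $(\PP^5,D)$ is then purely log terminal by inversion of adjunction \cite[Corollary~5.24, Theorem~5.50]{KM}. So along every exceptional divisor over $\PP^5$ the order of $\II$, being at most that of $D$, is less than the log discrepancy. There is no fixed component, since $D$ is irreducible and $l\geq2$. Thus, however singular the base locus of such a system may be, every resolution of it is HP dual to a categorical resolution of the K3 fibration. The two systems studied in \cite[Section~4]{CT} are of this kind.

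Now let $L$ consist of all cubics singular along a fixed $\PP^3$. Then $\II=(x_0,x_1)^2$ has threshold exactly $1$, and (a) and (b) cannot both hold on any resolution. Theorem~\ref{thm:main} still applies. After one blowup, with exceptional divisor $E=\PP^3\times\PP^1$, we have $\II_1=\OO(-E)$. So $\TT$ has the two components $\D(\tH)$ and $\D(E\times P)$. The orthogonal in $\TT$ to three copies of $\D(P)$ is a weakly crepant resolution of the K3 fibration, and it is HP dual to the categorical blowup of $\PP^5$.

\begin{thebibliography}{Kuz08b}

\bibitem[BK89]{BK}
A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989).

\bibitem[CT20]{CT}
F.~Carocci and Z.~Tur\v{c}inovi\'c, \emph{Homological projective duality for linear systems with base locus}, Int. Math. Res. Not. IMRN (2020); arXiv:1511.09398.

\bibitem[GS26]{GS}
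B.~Gerpe Vilas and G.~Shuklin, \emph{A crepant categorical resolution for simple normal crossing varieties}, arXiv:2612.35779.

\bibitem[JL18]{JL}
Q.~Jiang and N.~C. Leung, \emph{Blowing up linear categories, refinements, and homological projective duality with base locus}, arXiv:1811.05132.

\bibitem[Kol07]{Kollar}
J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kuz07]{HPD}
A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 157--220.

\bibitem[Kuz08a]{Quadrics}
A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008).

\bibitem[Kuz08b]{Resolutions}
A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. (N.S.) \textbf{13} (2008).

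\bibitem[Kuz10]{Cubic}
A.~Kuznetsov, \emph{Derived categories of cubic fourfolds}, in Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010.

\bibitem[Kuz11]{BaseChange}
A.~Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. \textbf{147} (2011).

\bibitem[KL15]{KL}
A.~Kuznetsov and V.~A. Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. IMRN (2015); arXiv:1212.6170.

\bibitem[Laz04]{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Orl92]{Orlov92}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992).

\bibitem[Orl06]{Orlov06}
D.~Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. \textbf{197} (2006); arXiv:math/0503630.

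\bibitem[Per19]{Perry}
A.~Perry, \emph{Noncommutative homological projective duality}, Adv. Math. \textbf{350} (2019); arXiv:1804.00132.

\end{thebibliography}
\end{document}
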